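# The mass spectrum of the Liouville equation on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the masses $\sum e^u$ of the finite-energy solutions of $-\Delta u=e^u$ on $\mathbb Z^2$ form exactly a closed half-line $[M_*,\infty)$, with $16<M_*<20$. Every mass in $(M_*,8\pi)$ carries at least two inequivalent solutions. This corrects a theorem of Chen and Hua, which asserts that every mass above $4\pi$ occurs. With a point source $b\delta_0$, $b\ge0$, the masses still form a half-line, which we determine exactly for $b\geq 12$. The main tool is a comparison principle for Fourier transforms.

## 1. Introduction

Let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ on $\mathbb Z^2$. We study
$$-\Delta u=e^u+b\,\delta_0,\qquad M:=\sum_{x\in\mathbb Z^2}e^{u(x)}<\infty. \tag{1}$$
A *solution* always has finite mass (or energy) $M$. Let $\mathcal M(b)$ be the set of masses of solutions, and put $M_*(b)=\inf\mathcal M(b)$.

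The equation $-\Delta v=e^{\kappa v}+\beta\delta_0$ with $\kappa>0$ reduces to (1) by setting $u=\kappa v+\log\kappa$ and $b=\kappa\beta$. Our results therefore cover every $\kappa>0$.

### Previous results

On $\mathbb R^2$, with $0\le b<4\pi$, the only possible mass is $8\pi-2b$ [CL, PT].

On $\mathbb Z^2$, Ge, Hua and Jiang [GHJ] proved $M_*(0)\ge4$. They asked for the sharp constant (their Problem 1) and whether any solution exists (their Problem 2). Later work of Hua, Lin and Zhang [HLZ] treats solvability without the finite-mass condition.

The strongest statement about (1) that we know is due to Chen and Hua [CH, Theorems 1.1 and 1.2]. In our normalization, they assert that every pair $b\ge0$, $M>0$ with $b+M>4\pi$ is realized by a solution satisfying
$$u(x)=-\sigma\log|x|+d+O\big(|x|^{-\frac{\sigma-2}{\sigma+1}}(\log|x|)^{\frac1{\sigma+1}}\big),\qquad \sigma=\frac{b+M}{2\pi}. \tag{2}$$

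**We show that this existence assertion is true for $b\ge4\pi$ and false for every $b\in[0,4\pi)$.** The gap in [CH] is in the proof of Theorem 1.1. The condition verified there has an extra factor $1/\kappa$ compared with the hypothesis of their Proposition 3.1. That factor supplies the smallness in their argument, whereas the scaling above shows that taking $\kappa$ small cannot help. We use no result of [CH].

### New results

**Theorem 1.** *There is a number $M_*\in(16,20)$ such that $\mathcal M(0)=[M_*,\infty)$. For each $M\in(M_*,8\pi)$ there are at least two solutions of $-\Delta u=e^u$ of mass $M$ that are not related by a lattice symmetry.*

Thus Problem 2 of [GHJ] has a positive answer. The constant in their Problem 1 is attained, is strictly below the continuum value $8\pi$, and is the only obstruction to existence.

Write $\hat f(k)=\sum_x f(x)e^{ik\cdot x}$. Let $\mathcal U$ be the cone of nonnegative summable functions on $\mathbb Z^2$ that are invariant under the eight symmetries of the square and nonincreasing in $|x_1|$ and in $|x_2|$.

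**Theorem 2.** *Let $b\ge0$.*

*(a) If $0\le b'\le b$, $M'\in\mathcal M(b')$, $M>0$ and $b+M\ge b'+M'$, then $M\in\mathcal M(b)$. The set $\mathcal M(b)$ is a nonempty half-line.*

*(b) For each $M\in\mathcal M(b)$ there is a solution $\bar u$ of mass $M$ such that $e^{\bar u}\in\mathcal U$ and $|\widehat{e^u}|\le\widehat{e^{\bar u}}$ for every solution $u$ of mass $M$. It is the unique solution of mass $M$ with the largest maximum, up to translation when $b=0$.*

*(c) $\mathcal M(b)=(8\pi-2b,\infty)$ for $12\le b<4\pi$, and $\mathcal M(b)=(0,\infty)$ for $b\ge4\pi$.*

*(d) For $0\le b\le12$ we have $8\pi-12-b\le M_*(b)\le8\pi-2b$.*

*(e) Suppose $M_*(b)<8\pi-2b$, which holds for $0\le b\le6$. Then $\mathcal M(b)=[M_*(b),\infty)$, and each mass in $(M_*(b),8\pi-2b)$ carries two solutions with different maxima.*

Since $8\pi-12>4\pi$, parts (c) and (d) give $b+M_*(b)>4\pi$ whenever $0\le b<4\pi$.

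The next theorem improves the error term in (2) for every $\sigma$, and it applies to all solutions.

**Theorem 3.** *Let $b\in\mathbb R$ and let $u$ solve (1). Then $\sigma=(b+M)/2\pi>2$, and for some $d\in\mathbb R$,*
$$u(x)=-\sigma\log|x|+d+\begin{cases}-\dfrac{e^d+o(1)}{(\sigma-2)^2}\,|x|^{2-\sigma},&2<\sigma<3,\\[2mm] O(|x|^{-1}\log|x|),&\sigma=3,\\ O(|x|^{-1}),&\sigma>3.\end{cases}$$

Proposition 13 also gives solutions of all sufficiently large masses for negative $b$, and for arbitrary summable sources. General sources were left open in [CH].

We do not determine the exact value of $M_*$, nor whether the threshold is attained when $6<b<12$.

**Method.** The usual pointwise comparison principle is unavailable for (1). We replace it by a comparison of Fourier transforms. Its proof adapts Ginibre's duplicate-variable argument [G], in the form with phases due to Messager, Miracle-Solé and Pfister [MMP]. This reduces existence to the class $\mathcal U$, where we use a lattice version of the classical Pohozaev (virial) identity. The second solution comes from a fixed point index argument in the style of Amann [A].

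## 2. Potentials

Integrals in $k$ are over $\mathbb T=[-\pi,\pi]^2$ with normalized Lebesgue measure. Put $\omega_i=2-2\cos k_i$, $\omega=\omega_1+\omega_2$, and
$$a(x)=\int_{\mathbb T}\frac{1-\cos k\cdot x}{\omega(k)}.$$
Then $4a$ is the potential kernel of simple random walk, $a(0)=0$, and $\Delta a=\delta_0$. We use the classical values [S, §15]:

| $x$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ | $(2,2)$ | $(3,0)$ |
|---|---|---|---|---|---|---|
| $a(x)$ | $\frac14$ | $\frac1\pi$ | $1-\frac2\pi$ | $\frac2\pi-\frac14$ | $\frac4{3\pi}$ | $\frac{17}4-\frac{12}\pi$ |

We also use the classical expansion of $a$, with the explicit constant of Kozma and Schreiber [KS]. With $\gamma$ denoting Euler's constant,
$$\Big|4a(x)-\frac2\pi\log|x|-\frac{2\gamma+\log8}{\pi}\Big|\le\frac{0.069}{|x|^2}\qquad(x\ne0). \tag{3}$$
The value $0.069$ is needed only in Lemma 12. The bound $M_*>16$ does not depend on it.

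By (3), the sum $Z(s):=\sum_xe^{-sa(x)}$ is finite exactly when $s>4\pi$.

The function $x\mapsto a(x-y)-a(x)$ tends to $0$ at infinity. It is harmonic off $\{0,y\}$, and at those two points it equals $\pm a(y)$. The maximum principle and symmetry give
$$|a(x-y)-a(x)|\le a(y),\qquad |a(x-y)-a(y)|\le a(x). \tag{4}$$

For real $\nu\in\ell^1(\mathbb Z^2)$ define
$$V_\nu(x)=\sum_y\big(a(x-y)-a(y)\big)\nu(y).$$
Then $V_\nu(0)=0$, $\Delta V_\nu=\nu$ and $|V_\nu|\le\|\nu\|_1a$. By dominated convergence, $V_\nu(x)/a(x)\to\sum\nu$ as $x\to\infty$. Hence, if $\sum\nu>4\pi$, there are $s>4\pi$, $\varepsilon>0$ and $C$ such that
$$V_{\nu'}\ge sa-C\qquad\text{whenever }\|\nu'-\nu\|_1\le\varepsilon. \tag{5}$$

We may therefore define
$$P\nu=\frac{e^{-V_\nu}}{\sum e^{-V_\nu}}\qquad\text{when }\sum\nu>4\pi.$$
By (5), the map $P$ is continuous in $\ell^1$. It is also locally compact: each $\nu$ has a neighbourhood with relatively compact image.

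For $M>0$ with $b+M>4\pi$, and a probability distribution $p$ on $\mathbb Z^2$, put
$$T_{b,M}\,p=P(b\delta_0+Mp).$$

**Lemma 4.** *Every solution of (1) satisfies $u=u(0)-V_{b\delta_0+e^u}$ and $b+M>4\pi$. Solutions of mass $M$ correspond, through $e^u=Mp$, to fixed points of $T_{b,M}$.*

*Proof.* The function $H=u+V_{b\delta_0+e^u}$ is harmonic. Since $u\le\log M$, we have $H(x)\le C\log(2+|x|)$.

We use the Harnack inequality and the difference estimate for discrete harmonic functions [LL, §6.3]. Harnack's inequality, applied to $C\log(3+2R)-H$ on the ball of radius $2R$, gives $|H|=O(\log R)$ on the ball of radius $R$. The difference estimate then bounds the increment of $H$ along any fixed edge by $O(R^{-1}\log R)$. So $H$ is constant.

By (4), $V_{b\delta_0+e^u}\le(b+M)a$. Hence $M\ge e^{u(0)}Z(b+M)$, which forces $b+M>4\pi$. The last assertion follows from the representation of $u$ and from $\Delta V_\nu=\nu$. ∎

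**Lemma 5.** *If $\nu\in\mathcal U$, then $V_\nu$ has the symmetries of the square and is nondecreasing in $|x_1|$ and $|x_2|$. In particular $V_\nu\ge0$, and $P\nu\in\mathcal U$ when $\sum\nu>4\pi$.*

*Proof.* The symmetry is clear. Let $D(z)=a(z+e_1)-a(z)$. Then $D\to0$ at infinity, $D(-1-z_1,z_2)=-D(z)$, and $\Delta D\le0$ on $\{z_1\ge0\}$.

If $D$ had a negative minimum on this half-plane, then $\Delta D>0$ at a minimum point with the largest $z_1$. So $D\ge0$ there.

For $x_1\ge0$, pair $y$ with $y^*=(2x_1+1-y_1,y_2)$. This gives
$$V_\nu(x+e_1)-V_\nu(x)=\sum_{y:\,y_1\le x_1}D(x-y)\big(\nu(y)-\nu(y^*)\big).$$
The right side is nonnegative because $|y_1|\le y_1^*$. ∎

**Lemma 6.** *Let $b\ge0$. Let $\rho_n\in\mathcal U$ have bounded masses and satisfy $\inf_n\rho_n(0)>0$. Suppose*
$$\rho_n=\rho_n(0)\,e^{-V_{b\delta_0+\rho_n}}\mathbf 1_{\Lambda_n},$$
*where each lattice point lies in the set $\Lambda_n$ for all large $n$. Then a subsequence converges in $\ell^1$ to $e^u$, where $u$ solves (1).*

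*Proof.* Pass to a pointwise limit $\rho\in\mathcal U$. By (4), $\rho\ge\rho(0)e^{-Ca}>0$. The equation passes to the limit at each point, so $\log\rho$ solves (1).

By Lemma 4 we can choose $\eta>0$ with $b+\sum(\rho-\eta)_+>4\pi$. Since $\rho_n\in\mathcal U$,
$$(2|x_1|+1)(2|x_2|+1)\rho_n(x)\le\sum\rho_n.$$
So the functions $\nu_n=b\delta_0+(\rho_n-\eta)_+$ are supported in one finite set, and they converge in $\ell^1$.

Also $\min(\rho_n,\eta)\in\mathcal U$. Lemma 5 and (5) now give, for large $n$,
$$V_{b\delta_0+\rho_n}\ge V_{\nu_n}\ge sa-C,\qquad s>4\pi.$$
Dominated convergence finishes the proof. ∎

## 3. Comparison of Fourier transforms

**Lemma 7.** *Let $\mu,\nu\in\ell^1$ be real, with sums greater than $4\pi$. If $|\hat\nu|\le\hat\mu$, then $|\widehat{P\nu}|\le\widehat{P\mu}$.*

*Proof.* Since $\hat\mu$ is real, $\mu$ and $P\mu$ are even. Write $\hat\nu=|\hat\nu|e^{i\theta}$ with $\theta$ measurable. The function $|e^{ik\cdot y}-1|/\omega$ is integrable, so Fubini's theorem gives
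$$-V_\nu(y)=\int_{\mathbb T}\frac{|\hat\nu|\,\big(\cos(k\cdot y-\theta)-\cos\theta\big)}{\omega},\qquad -V_\mu(x)=\int_{\mathbb T}\frac{\hat\mu\,(\cos k\cdot x-1)}{\omega}. \tag{6}$$

Put $v=y+x$ and $v'=y-x$. This identifies $\mathbb Z^2\times\mathbb Z^2$ with the disjoint union of the four sets $\Gamma\times\Gamma$, where $\Gamma$ runs over the cosets of $2\mathbb Z^2$. Define
$$c_k(v)=\cos\frac{k\cdot v-\theta(k)}2,\qquad s_k(v)=\sin\frac{k\cdot v-\theta(k)}2.$$
Then
$$\hat\mu\cos k\cdot x+|\hat\nu|\cos(k\cdot y-\theta)=(\hat\mu+|\hat\nu|)\,c_k(v)c_k(v')+(\hat\mu-|\hat\nu|)\,s_k(v)s_k(v').$$
Both coefficients are nonnegative, so this is a positive semidefinite kernel in $(v,v')$.

Divide by $\omega$ and integrate over $|k|>\varepsilon$. The result is a positive semidefinite kernel $Q_\varepsilon$. By (6), there are real constants $C_\varepsilon$ such that
$$e^{-V_\mu(x)-V_\nu(y)}=\lim_{\varepsilon\to0}e^{-C_\varepsilon}e^{Q_\varepsilon(v,v')}.$$
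Positive semidefinite kernels are closed under sums, pointwise products (Schur's theorem) and pointwise limits. So the left side is positive semidefinite on each $\Gamma\times\Gamma$.

For $\xi\in\mathbb T$ and $\phi\in\mathbb R$, the kernel
$$\cos\xi\cdot x-\cos(\xi\cdot y-\phi)=2\sin\frac{\xi\cdot v-\phi}2\,\sin\frac{\xi\cdot v'-\phi}2$$
is also positive semidefinite. The product of the two kernels is positive semidefinite and absolutely summable, so its sum over each $\Gamma\times\Gamma$ is nonnegative. Therefore
$$\sum_{x,y}\big(\cos\xi\cdot x-\cos(\xi\cdot y-\phi)\big)P\mu(x)\,P\nu(y)\ge0.$$
This says $\widehat{P\mu}(\xi)\ge\operatorname{Re}\big(e^{-i\phi}\widehat{P\nu}(\xi)\big)$. Now maximize over $\phi$. ∎

We use the standard tightness criterion from the proof of Lévy's continuity theorem:

**(T)** If $\varphi$ is continuous and $\varphi(0)=1$, then the even probability distributions $p$ with $\hat p\ge\varphi$ form a tight family. This family is therefore relatively compact in $\ell^1$.

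**Proposition 8.** *Let $0\le b'\le b$, $M>0$ and $b+M\ge b'+M'$. Suppose that $T_{b',M'}$ has a fixed point $p'$. Then the sequence*
$$p_0=\delta_0,\qquad p_{n+1}=T_{b,M}\,p_n$$
*converges in $\ell^1$ to a fixed point $p_{b,M}\in\mathcal U$ of $T_{b,M}$, and $|\hat p'|\le\hat p_{b,M}$.*

*Proof.* By Lemma 5, each $p_n$ lies in $\mathcal U$. For $0\le z\le1$ we have $b'+M'z\le b+Mz$, since this holds at both endpoints.

Hence $|\hat p'|\le\hat p_n$ implies $|b'+M'\hat p'|\le b+M\hat p_n$, and Lemma 7 gives $|\hat p'|\le\hat p_{n+1}$. Similarly, $0\le\hat p_{n+1}\le\hat p_n$ implies $\hat p_{n+2}\le\hat p_{n+1}$. Starting from $\hat p_0=1$, we obtain
$$1=\hat p_0\ge\hat p_1\ge\hat p_2\ge\dots\ge|\hat p'|.$$
By (T) the sequence $p_n$ is relatively compact. Its Fourier transforms converge, so it converges in $\ell^1$. The limit is a fixed point by continuity of $P$. ∎

**Proof of Theorem 2(a) and (b).** Proposition 8 gives (a), except for nonemptiness, which follows from Proposition 11 below.

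For (b), put $p=p_{b,M}$ and $\bar u=\log(Mp)$. The limit $p$ does not depend on $p'$. So every fixed point $p'$ of $T_{b,M}$ satisfies $|\hat p'|\le\hat p$, and
$$p'(x)=\int_{\mathbb T}\hat p'e^{-ik\cdot x}\le\int_{\mathbb T}\hat p=p(0).$$
Equality forces $\hat p'e^{-ik\cdot x}=\hat p$, that is, $p'=p(\cdot-x)$. If $b>0$, equation (1) then forces $x=0$. ∎

## 4. A virial identity

Let $\nabla_iw(x)=\frac12\big(w(x+e_i)-w(x-e_i)\big)$, and define
$$\psi(x)=x\cdot\nabla a(x),\qquad r(x)=\frac1{2\pi}-\psi(x).$$

**Lemma 9.** *The function $r$ is positive definite and tends to $0$ at infinity. Moreover*
$$\tau^2:=\sum_{x\ne0}r(x)^2=\frac5{48\pi}-\frac1{4\pi^2}<0.007828,\qquad\text{and}\qquad\psi\le\frac2{11}.$$

*Proof.* For $\alpha,\beta>0$ consider the periodic vector field
$$X=\frac{(\sin k_1,\sin k_2)}{\alpha\omega_1+\beta\omega_2}.$$
Using $\cos k_i=1-\omega_i/2$ and $\sin^2k_i=\omega_i-\omega_i^2/4$, we find
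$$-\operatorname{div}X=\frac{\alpha+\beta}2\,\frac{\omega_1\omega_2}{(\alpha\omega_1+\beta\omega_2)^2}\qquad(k\neq0).$$
The flux of $X$ through a small circle about $0$ tends to
$$\int_0^{2\pi}\frac{d\phi}{\alpha\cos^2\phi+\beta\sin^2\phi}=\frac{2\pi}{\sqrt{\alpha\beta}}.$$
The divergence theorem therefore gives
$$\int_{\mathbb T}\frac{\omega_1\omega_2}{(\alpha\omega_1+\beta\omega_2)^2}=\frac1{\pi\sqrt{\alpha\beta}\,(\alpha+\beta)}.$$
Put $h=\omega_1\omega_2/\omega^2\ge0$. Evaluating this identity and its derivative $\partial_\alpha\partial_\beta$ at $\alpha=\beta=1$ yields
$$\int_{\mathbb T} h=\frac1{2\pi},\qquad 6\int_{\mathbb T} h^2=\frac5{8\pi}.$$

Now take $\alpha=\beta=1$. The definition of $a$ and integration by parts give
$$\psi(x)=\int_{\mathbb T}(X\cdot x)\sin k\cdot x=\int_{\mathbb T}(1-\cos k\cdot x)\,h.$$
There is no boundary term at $0$, because $|X|(1-\cos k\cdot x)=O(|k|)$. Thus $r(x)=\int_{\mathbb T} h\cos k\cdot x$. This proves positive definiteness and decay, and Parseval's identity gives $\tau^2$.

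From the table of values,
$$r(1,1)=-r(1,0)=\tfrac12-\tfrac3{2\pi}=0.02253\ldots,\qquad r(2,0)=\tfrac{25}{2\pi}-4=-0.02112\ldots$$
These values account for twelve lattice points. Any other $x\ne0$ has at least four images under the symmetries of the square, so
$$4r(x)^2\le0.007828-8(0.0225)^2-4(0.0211)^2<0.002.$$
Hence $|r(x)|<0.0226<\frac2{11}-\frac1{2\pi}$ for all $x\ne0$. Finally, $\psi(0)=0$. ∎

Orient every edge $e=(x,y)$ outwards, so that $y=x\pm e_i$ and $|y_i|=|x_i|+1$. Put $\ell_e=|x_i|+\frac12$, and write $\bar F_e=\frac12(F(x)+F(y))$ for a function $F$.

Summation by parts along each row and each column gives
$$\sum_e\ell_e\big(\rho(x)-\rho(y)\big)=2\sum\rho\qquad(\rho\in\mathcal U). \tag{7}$$

Next let $0\le F\le C(1+|x|)^{-2-\delta}$ for some $\delta>0$, and let $c\in\mathbb R$. Put $w=V_{c\delta_0+F}$ and $g_e=w(y)-w(x)$. Then
$$\sum_e\ell_e\bar F_eg_e=c\langle F,\psi\rangle+\tfrac12\langle F,\psi*F\rangle+\tfrac14\big(cF(0)+\|F\|_2^2\big). \tag{8}$$
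To see this, note that the coefficient of $F(x)$ on the left is $x\cdot\nabla w(x)+\frac14\Delta w(x)$. Insert $\nabla w=c\nabla a+(\nabla a)*F$, and symmetrize the double sum using that $\nabla a$ is odd.

All these sums converge absolutely. Indeed, increments of $a$ at $z$ are $O((1+|z|)^{-1})$ by (3), and
$$\sum_y\frac{F(y)}{1+|x-y|}\le \frac C{1+|x|}.$$

**Lemma 10.** *Let $b\ge0$, and let $u$ solve (1) with $\rho=e^u\in\mathcal U$. Put*
$$q=b+\rho(0),\qquad t=\rho(e_1),\qquad f=\rho\,\mathbf 1_{\{x\ne0\}},\qquad m=\sum f.$$
*Then $t=\rho(0)e^{-q/4}$, $\|f\|_2^2\le tm$, and*
$$2m+t\Big(2+\frac q4\Big)\le q\langle f,\psi\rangle+\tfrac12\langle f,\psi*f\rangle+\tfrac14\|f\|_2^2. \tag{9}$$
*Consequently,*
$$m(m+2q-8\pi)\ge\pi\big(t(8+q)-4q\tau\|f\|_2-\|f\|_2^2\big). \tag{10}$$

*Proof.* The equation at $0$ reads $4(u(0)-u(e_1))=q$, which gives the formula for $t$. Since $f\le t$, we have $\|f\|_2^2\le tm$.

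By Lemma 4 and (5), identity (8) applies with $F=f$, $c=q$ and $w=u(0)-u$. On every edge $g_e\ge0$, and
$$\rho(x)-\rho(y)=2\tanh(g_e/2)\,\bar\rho_e\le g_e\bar\rho_e.$$
Multiply by $\ell_e$ and sum over the edges that do not contain $0$.

By (7), the left side becomes $2M-2(\rho(0)-t)=2m+2t$. The right side becomes (8) minus the contribution of the four edges at $0$, which is $4\cdot\frac12\cdot\frac t2\cdot\frac q4=\frac{qt}4$. This proves (9).

For (10), substitute $\psi=\frac1{2\pi}-r$, and use $\langle f,r*f\rangle\ge0$ and $|\langle f,r\rangle|\le\tau\|f\|_2$. ∎

## 5. Existence

**Proposition 11.** *If $b\ge0$ and $M>\max(0,8\pi-2b)$, then $M\in\mathcal M(b)$.*

*Proof.* Let $\Lambda_N=[-N,N]^2\cap\mathbb Z^2$. Consider the compact convex set of $\rho\in\mathcal U$ of mass $M$ supported in $\Lambda_N$. Send $\rho$ to the multiple of $e^{-V_{b\delta_0+\rho}}\mathbf 1_{\Lambda_N}$ that has mass $M$. By Lemma 5 this continuous map preserves the set, so Brouwer's theorem gives a fixed point $\rho_N$.

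By Lemma 6, it suffices to exclude $\rho_N(0)\to0$ along a subsequence. Suppose this happens. Then $\|\rho_N\|_\infty\to0$, so $\|\varphi*\rho_N\|_\infty\to0$ for every function $\varphi$ that tends to zero at infinity.

Apply (8) with $F=\rho_N$ and $c=b$. Since $\psi\to\frac1{2\pi}$ at infinity,
$$S_N:=\sum_e\ell_e\bar F_eg_e\longrightarrow\frac{bM}{2\pi}+\frac{M^2}{4\pi}.$$
Also $0\le g_e=b(a(y)-a(x))+o(1)$, uniformly in $e$. Thus, given $\varepsilon>0$, we have $g_e\le\varepsilon$ outside a fixed finite set of edges once $N$ is large. That finite set contributes $o(1)$ to $S_N$.

On every edge, including those leaving $\Lambda_N$, we have $F(y)\le e^{-g_e}F(x)$. Hence $F(x)-F(y)\ge2\tanh(g_e/2)\bar F_e$. Using (7) and $2\tanh(g/2)\ge g-g^3/12$, we get
$$2M\ge(1-\varepsilon^2/12)\,(S_N-o(1)).$$
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $M\le8\pi-2b$, a contradiction. ∎

To go below the continuum mass we need a numerical estimate.

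**Lemma 12.** *$Z(17)\le1.159$ and $e^6(Z(24)-1)\le6$.*

*Proof.* Let $\sigma=s/2\pi>2$. By (3),
$$a(x)\ge\frac1{2\pi}\log|x|+0.2554\qquad\text{for }|x|\ge3.$$
On the $8n$ points with $\max(|x_1|,|x_2|)=n$, write $|x|^2=n^2(1+z)$. Then $z\in[0,1]$, and the mean of $z$ over these points is $(2n^2+1)/(6n^2)\ge\frac13$. By convexity,
$$(1+z)^{-\sigma/2}\le1-(1-2^{-\sigma/2})z,\qquad \sum_{n\ge3}n^{1-\sigma}\le\int_{5/2}^\infty y^{1-\sigma}\,dy.$$
Using the exact values of $a$ for $n\le2$, we obtain
$$\begin{aligned}Z(s)-1\le{}&4e^{-s/4}+4e^{-s/\pi}+4e^{-s(1-2/\pi)}+8e^{-s(2/\pi-1/4)}+4e^{-4s/(3\pi)}\\&+\frac83\,(2+2^{-\sigma/2})\,e^{-0.2554s}\,\frac{(5/2)^{2-\sigma}}{\sigma-2}.\end{aligned}$$
For $s=17$, the six terms are at most $0.05706$, $0.01787$, $0.00831$, $0.01119$, $0.00295$ and $0.06162$.

For $s=24$, after multiplication by $e^6$, they are at most $4$, $0.78$, $0.27$, $0.31$, $0.07$ and $0.56$. ∎

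**Proposition 13.**

*(i) If $b\in\mathbb R$, $M>0$ and $b+0.8505M\ge17$, then $M\in\mathcal M(b)$.*

*(ii) If $\beta\in\ell^1(\mathbb Z^2)$ is real and $M\ge1.4\,(17+\|\beta\|_1)$, then $-\Delta u=e^u+\beta$ has a solution of mass $M$.*

*Proof.* Let $\mathcal C$ be the set of probability distributions $p$ with $p\le p(0)e^{-17a}$. It is convex and compact in $\ell^1$, and it contains $\delta_0$. For $p\in\mathcal C$, Lemma 12 gives
$$p(0)\ge\frac1{1.159},\qquad p(0)-p(e_1)\ge\frac{1-e^{-17/4}}{1.159}>0.8505.$$

(i) If $p\in\mathcal C\cap\mathcal U$, the second inequality shows that $\nu=(b-17)\delta_0+Mp$ lies in $\mathcal U$. By Lemma 5,
$$V_{b\delta_0+Mp}=17a+V_\nu\ge17a,$$
and $T_{b,M}\,p\in\mathcal C\cap\mathcal U$. Schauder's theorem gives a fixed point.

(ii) For $p\in\mathcal C$, inequality (4) gives
$$V_{\beta+Mp}\ge\big(M(2p(0)-1)-\|\beta\|_1\big)a\ge17a.$$
So $p\mapsto P(\beta+Mp)$ maps $\mathcal C$ into itself and has a fixed point. Take $u=\log(Mp)$. ∎

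Part (i) gives
$$M_*(0)\le\frac{17}{0.8505}<20,\qquad M_*(b)\le\frac{17-b}{0.8505}<8\pi-2b\quad(0\le b\le6). \tag{11}$$

## 6. Nonexistence

By Theorem 2(b), any mass that occurs is the mass of a solution with $e^u\in\mathcal U$. In this section we take such a solution and use the notation of Lemma 10.

**Proposition 14.** *If $b=0$, every solution has $M>16$.*

*Proof.* Here $M=q+m$ and $t=qe^{-q/4}$. Since $\psi\le\frac2{11}$ and $\psi(0)=0$, the right side of (9) is at most
$$\frac{2qm+m^2-\|f\|_2^2}{11}+\frac{\|f\|_2^2}4\le\frac{M^2-q^2}{11}+\frac{tm}6.$$
Therefore
$$(M-11)^2-(q-11)^2\ge11\,t\Big(2+\frac q4-\frac m6\Big).$$

Suppose $M\le16$. Since $M>4\pi$, we have $(M-11)^2\le25$. Also $0<q<16$ and $m\le16-q$. It follows that
$$(q-6)(16-q)\ge R(q):=\frac{11}{12}\,q(5q-8)e^{-q/4}. \tag{12}$$

We show that (12) fails for every $q\in(0,16)$.

- For $q\le2$, the left side is at most $-56$, while $R(q)>-3$.
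- For $2\le q\le6$, the left side is nonpositive, while $R(q)>0$.
- On $[6,16]$ the function $R$ is log-concave, so its minimum on any subinterval is at an endpoint. We have $R(6)>26$, $R(13)>26$, $R(14)>24$ and $R(16)>19$. On $[6,13]$, $[13,14]$ and $[14,16]$, the left side of (12) is at most $25$, $21$ and $16$ respectively.

This contradiction proves the proposition. ∎

**Proposition 15.** *If $12\le b<4\pi$, every solution has $M>8\pi-2b$.*

*Proof.* For $x\ne0$, Lemma 5 gives $V_\rho(x)\ge V_\rho(e_1)$ and $a(x)\ge\frac14$. By Lemma 4,
$$f(x)\le t\,e^{-12(a(x)-1/4)}.$$
Lemma 12 then gives $\|f\|_2^2\le6t^2$. Since $4\tau\sqrt6<1$, inequality (10) yields
$$m(m+2q-8\pi)\ge\pi t(8-6t).$$

Suppose $M\le8\pi-2b$. Then $M<1.14$, so $t\le1.14e^{-3}<0.057$. Moreover,
$$m+2q-8\pi=(M+2b-8\pi)+\rho(0)\le te^{q/4}.$$
Hence $me^{q/4}\ge\pi(8-6t)>24$.

On the other hand, $q\ge12$ and $m+q=b+M<13.14$. Therefore
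$$me^{q/4}\le(13.14-q)e^{q/4}\le1.14\,e^3<23,$$
a contradiction. ∎

**Proof of Theorem 2(c) and (d).** Propositions 11 and 15 give (c) and the upper bound in (d).

Let $0\le b\le12$ and $M\in\mathcal M(b)$. Then $b+M>4\pi>12$, so part (a) gives $b+M-12\in\mathcal M(12)$. By (c), $b+M-12>8\pi-24$. This gives the lower bound in (d). ∎

## 7. The threshold solution and a second solution

**Proof of Theorem 2(e).** By (11), the hypothesis holds for $0\le b\le6$. In general it forces $b<4\pi$.

Write $M_*=M_*(b)$ and $T_L=T_{b,L}$, and fix $M\in(M_*,8\pi-2b)$. By (c) and (d) we can choose $L_0$ with $0<4\pi-b<L_0<M_*$.

Let $K$ be the closed convex set of probability distributions in $\mathcal U$. By Lemma 5, $T_L$ maps $K$ into $K$ for $L\ge L_0$.

*Step 1: the set $\Sigma=\{(L,p)\in[L_0,M]\times K:T_Lp=p\}$ is compact.*

Take $(L_n,p_n)\in\Sigma$ with $L_n\to L$. Suppose that $p_n(0)\to0$ along a subsequence. In Lemma 10, applied to $\rho=L_np_n$, we then have $t\to0$, $\|f\|_2\to0$, $q\to b$ and $m\to L$. So (10) gives $L\ge8\pi-2b$, which is false.

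Thus $\inf_n p_n(0)>0$, and Lemma 6 gives a subsequence converging in $\Sigma$.

By (a) and (b), $\Sigma$ contains a point over each $L\in(M_*,M]$. By compactness it contains one over $M_*$. Hence $\mathcal M(b)=[M_*,\infty)$. Let $p_*=p_{b,M_*}$ be the fixed point from Proposition 8.

*Step 2: $\min\hat p_*>0$.*

Let $\nu=b\delta_0+M_*p_*$, so that $\hat\nu\ge0$. Choose a small disc $B$ about $0$ on which $\hat\nu\ge\omega$. By (6), $e^{-V_\nu}=F_1F_2$, where
$$F_1(x)=\exp\int_B(\cos k\cdot x-1),\qquad F_2(x)=\exp\int_{\mathbb T}\Big(\frac{\hat\nu}\omega-\mathbf 1_B\Big)(\cos k\cdot x-1).$$
Both functions are positive definite and equal $1$ at the origin. By Bochner's theorem they are the Fourier coefficients of probability measures $\lambda_1,\lambda_2$ on the torus. Explicitly,
$$\lambda_1=e^{-|B|}\sum_{n\ge0}\frac{\mathbf 1_B^{*n}}{n!}.$$
For large $n$, the convolution power $\mathbf 1_B^{*n}$ is continuous and strictly positive. So $\lambda_1$ dominates a positive multiple of Lebesgue measure, and hence so does $\lambda_1*\lambda_2$. The density of $\lambda_1*\lambda_2$ is a positive multiple of the continuous function $\hat p_*$. This proves the claim.

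*Step 3: a second fixed point.*

We use the fixed point index $i(T,O)$ relative to $K$ [A, §11]. It is defined for relatively open $O\subset K$ and compact maps $T:\overline O\to K$ with no fixed point on $\partial O$. It satisfies excision and homotopy invariance. It vanishes if $T$ has no fixed point, and it equals $1$ for a constant map into $O$.

Let $O$ be a small neighbourhood in $K$ of the projection of $\Sigma$ to $K$. Since $P$ is locally compact and $\Sigma$ is compact, we can choose $O$ so that $(L,p)\mapsto T_Lp$ is compact on $[L_0,M]\times\overline O$. This homotopy has no fixed point on $\partial O$, and $T_{L_0}$ has no fixed point at all. Thus
$$i(T_M,O)=0.$$

The set $\mathcal D=\{p\in K:\hat p\ge\hat p_*\}$ is convex, and it is compact by (T). It contains $p_{b,M}$ by Proposition 8. By Step 2 we can choose $\varepsilon>0$ with $M\varepsilon\le(M-M_*)\min\hat p_*$. Let $U$ be the open $\varepsilon$-neighbourhood of $\mathcal D$ in $K$.

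For $p\in\overline U$,
$$b+M\hat p\ge b+M\hat p_*-M\varepsilon\ge b+M_*\hat p_*\geq 0.$$
Lemma 7 gives $T_M(\overline U)\subset\mathcal D$. The linear homotopy from $T_M$ to the constant map $p_*$ takes values in $\mathcal D\subset U$. Hence
$$i(T_M,U)=1.$$

If all fixed points of $T_M$ in $K$ lay in $U$, excision would make both indices equal to $i(T_M,O\cap U)$. So there is a fixed point $p'\in K\setminus U$.

It differs from $p_{b,M}$. It is not a translate of $p_{b,M}$ either, since both are even probability distributions. By (b), its maximum is strictly smaller. ∎

**Proof of Theorem 1.** Apply Theorem 2(e) with $b=0$. By (11), $M_*<20$. Since $M_*$ is attained, Proposition 14 gives $M_*>16$. Solutions with different maxima are not related by a lattice symmetry. ∎

## 8. Asymptotics

**Proof of Theorem 3.** Let $\rho=e^u$. By Lemma 4 and (5), we have $\sigma>2$ and $\sum\rho a<\infty$. So for some constant $c$,
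$$u(x)=c-(b+M)a(x)-E(x),\qquad E(x)=\sum_y\rho(y)\big(a(x-y)-a(x)\big).$$
By (4) and dominated convergence, $E(x)\to0$. With (3), this gives a constant $d$ such that
$$u(x)=-\sigma\log|x|+d-E(x)+O(|x|^{-2}),\qquad\rho(y)=(e^d+o(1))|y|^{-\sigma}.$$

Put $R=|x|$. By (3),
$$|a(x-y)-a(x)|\le\begin{cases}C|y|/R,&|y|\le R/2,\\[1mm] C\Big(1+\Big|\log\dfrac{1+|x-y|}R\Big|\Big),&|y|>R/2.\end{cases}$$
The second region contributes $O(R^{2-\sigma})$ to $E(x)$. The first contributes $O(R^{2-\sigma})$, $O(R^{-1}\log R)$ or $O(R^{-1})$, according as $\sigma<3$, $\sigma=3$ or $\sigma>3$. This proves the cases $\sigma\ge3$.

Now let $2<\sigma<3$. Consider the three regions $|y|\le\varepsilon R$, $|y-x|\le\varepsilon R$ and $|y|\ge R/\varepsilon$. By the same bounds, their contribution to $R^{\sigma-2}E(x)$ tends to zero when first $R\to\infty$ and then $\varepsilon\to0$.

On the remaining region we have a Riemann sum, which converges uniformly in the direction of $x$. By rotation invariance of the limiting integral,
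$$R^{\sigma-2}E(x)\longrightarrow\frac{e^d}{2\pi}\int_{\mathbb R^2}|z|^{-\sigma}\log|z-e_1|\,dz.$$
The mean of $\log|z-e_1|$ over the circle $|z|=s$ is $\max(0,\log s)$. The limit is therefore
$$e^d\int_1^\infty s^{1-\sigma}\log s\,ds=\frac{e^d}{(\sigma-2)^2}.\qquad∎$$
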